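\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,url}
\usepackage[margin=1in]{geometry}
\newcommand{\dd}{{\rm d}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\eb}{{\bar e}}
\newcommand{\fb}{{\bar f}}
\newcommand{\gb}{{\bar g}}

\begin{document}

\title{Folding quadrilaterals and polylogarithmic tetrahedral tadpoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 3-loop tetrahedral tadpole depends on 6 masses and is in general elliptic.
Yet Broadhurst found three totally massive cases that reduce to tetralogarithms.
Here they are shown to lie in a 4-parameter family with the same property.
The tool is a compact formula for the differential of the tadpole, with arbitrary positive masses.
If the masses are algebraic and each of the three quadrilaterals of the tetrahedron
can be folded onto a line, the tadpole is a rational combination of multiple polylogarithms
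of weight 4, with algebraic arguments. All such configurations are classified.
They include the perfect tadpoles, for which a rational alphabet had been suggested.
One perfect family is evaluated, with a rational alphabet.
The other, as a function of its masses, is shown to need square roots.
\end{abstract}

\section{Introduction}

Tetrahedral vacuum diagrams with unit or zero masses were reduced to polylogarithms of
sixth roots of unity by David Broadhurst~\cite{B99}. For arbitrary masses, Ayres Freitas~\cite{F}
gave dispersive representations. Stephen Martin and David Robertson~\cite{MR} gave
differential equations, to be solved numerically, with coefficients supplied in an electronic file.

In~\cite{B22}, Broadhurst obtained the general tadpole by integrating a dilogarithm against the
derivative of the discontinuity of a 2-loop kite. The integrand is elliptic. Nevertheless he gave empirical
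reductions to tetralogarithms for three totally massive tadpoles. He suggested that rational
masses may always give tetralogarithms with an algebraic alphabet, and that the alphabet may be rational
for a {\em perfect} tadpole, whose four K\"all\'en functions vanish.
Proofs were hard to find~\cite{B23,B24}. In 2025 he announced~\cite{B25} that he and Steven Charlton
had proved three reductions, using a pair of Euler transformations to remove
the square root of a quartic. I know of no earlier reduction of a totally massive tadpole with a free
ratio of masses, nor of a criterion that predicts one.

Here I give such a criterion. Deleting two opposite edges of the tetrahedron leaves a quadrilateral.
Say that it {\em folds} if its four masses sum to zero, for some choice of signs.
The main result is the following.
\begin{quote}
{\em If the 6 masses are positive algebraic numbers and all three quadrilaterals fold, then the finite part of the
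tadpole is a $\mathbb{Q}$-linear combination of multiple polylogarithms and their products, of total weight~4,
with algebraic arguments.}
\end{quote}
The three conditions leave as many as 4 free parameters. They hold whenever the three pairs of opposite masses have a
common sum, as in $3+8=4+7=5+6$, or a common difference. They hold for the three examples of~\cite{B22}
and for every totally massive perfect tadpole.

Several ideas are borrowed. I use Pavel Baikov's measure~\cite{Ba} to obtain
Oleg Tarasov's shifts of dimension~\cite{T}, as did Roman Lee~\cite{Le}. Masses are treated as lengths, as in the
one-loop geometry of Andrei Davydychev and Robert Delbourgo~\cite{DD}.
Gaston Darboux~\cite{Da} showed that the shapes of a hinged quadrilateral form an elliptic curve;
this curve degenerates when the quadrilateral folds. The simplicity of folded triangles, at two loops, was
studied by Davydychev and York Schr\"oder~\cite{DS}.

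Section~2 derives the differential of the generic tadpole. Section~3 evaluates its coefficients
for a folding quadrilateral. Section~4 proves the main result, treats perfect tadpoles and
examines the suggestions of~\cite{B22}. Section~5 says what remains open.

\subsection{Preliminaries}

Attach Euclidean momenta $q_0=0,q_1,q_2,q_3$ to the four faces of the Feynman diagram, regarded as vertices
of a dual tetrahedron. From now on, vertices and faces are those of the dual. The edge $e=ij$ has
\begin{equation}
x_e=m_e^2,\quad s_e=(q_i-q_j)^2,\quad D_e=s_e+x_e,\qquad\mbox{and}\qquad \Pi=\prod_eD_e.
\end{equation}
The masses $(m_1,\ldots,m_6)$ of~\cite{B22} are $(m_{01},m_{02},m_{03},m_{13},m_{23},m_{12})$.
With $\{i,j,k,l\}=\{0,1,2,3\}$, the edge opposite to $e=ij$ is $\eb=kl$. The other four edges form a
quadrilateral, with sides
\begin{equation}(f,\,g,\,\fb,\,\gb)=(ik,\,kj,\,jl,\,li)\end{equation}
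in cyclic order. A cyclic shift of these sides exchanges the roles of $e$ and $\eb$.

Let $\langle\cdots\rangle_d$ denote integration with measure $\prod_{i=1}^3\dd^dq_i/\pi^{d/2}$.
The finite part $F$ of the tadpole is given by
\begin{equation}
\langle1/\Pi\rangle_{4-2\epsilon}=\frac{2\zeta_3}{\epsilon}+{\rm constant}-F+O(\epsilon),\qquad
F=\int\frac{\Omega}{U^2}\log\left(\frac{\sum_ex_e\alpha_e}{\alpha_{01}}\right),
\end{equation}
where $U$ is the first Symanzik polynomial, $\Omega$ is the projective measure on positive Feynman parameters $\alpha_e$,
and $\int\Omega/U^2=6\zeta_3$. This is the normalization of~\cite{B22}, at unit scale of regularization.
By dominated convergence, $F$ is continuous unless all masses vanish. Multiplying all masses
by $t$ adds $12\zeta_3\log(t)$ to it. I shall use two known values~\cite{B99,B22}:
\begin{align}
F&=12\zeta_4&&\mbox{for } m_{03}=m_{13}=m_{23}=1,\mbox{ with the others }0,\label{v3}\\
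F&=17\zeta_4+16U_{3,1}&&\mbox{for } m_e=m_\eb=0,\mbox{ with the others }1,\label{v4}
\end{align}
where $U_{3,1}=\sum_{m>n>0}(-1)^{m+n}/(m^3n)$.

Four times the Gram determinant of a tetrahedron with edge lengths $m_e$ is
\begin{equation}
W(x)=\sum_{\{e,\eb\}}x_ex_\eb\,(M_e-x_e-x_\eb)-\sum_{\rm faces}x_{ij}x_{jk}x_{ki},\quad
M_e=x_f+x_g+x_\fb+x_\gb.
\end{equation}
It may have either sign. Let $W_e=\partial W/\partial x_e$, with $x$ understood when no argument is shown.
Let $\Delta_l$ be a square root of the K\"all\'en function of the face that omits $l$. Then
\begin{equation}
\Delta_l^2=(x_f+x_g-x_e)^2-4x_fx_g,\qquad W_\eb^2+4x_eW=\Delta_k^2\Delta_l^2,\label{jac}
\end{equation}
the latter being Jacobi's identity for minors of the Gram matrix. Finally, let
\begin{equation}
c_e=2x_e+2x_\eb-M_e,\qquad z_{ij}=\frac{x_{jk}+x_{jl}-x_{kl}}{m_{jk}m_{jl}}.
\end{equation}
Thus $z_{ij}$ is twice the cosine of the angle at $j$ in the face that omits $i$.
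Since the angles of a triangle have a constant sum,
\begin{equation}\sum_{j\ne i}m_{jk}m_{jl}\,\dd z_{ij}=0\quad\mbox{for each }i.\label{ang}\end{equation}
This is a rational identity, so it holds whether or not the triangle is real.

\section{The generic tadpole}

In this section the 6 masses are arbitrary positive numbers. The differential of the 4-dimensional tadpole
will be expressed by convergent integrals in 2 dimensions.

\subsection{A compact differential}

The 2-dimensional one-loop bubble, at squared momentum $u$, is
\begin{equation}
b_{f,g}(u)=\frac{2}{y-x_fx_g/y}\log\left(\frac{y}{m_fm_g}\right),\qquad
y+\frac{x_fx_g}{y}=u+x_f+x_g,\quad y\ge m_fm_g.\label{bub}
\end{equation}
With $L_e=\log(x_f/x_\gb)\log(x_g/x_\fb)$, define
\begin{gather}
I_l=\int_0^\infty\frac{b_{f,g}\,\dd u}{u+x_e},\qquad
B_e=\int_0^\infty b_{f,g}b_{\fb,\gb}\,\dd u,\qquad
G_e=\int_0^\infty\frac{b_{f,g}b_{\fb,\gb}\,\dd u}{u+x_e},\label{ibg}\\
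Y_e=(M_e-2x_e-x_\eb)B_e+\int_0^\infty\left(u\,b_{f,\fb}b_{g,\gb}-u\,b_{f,g}b_{\fb,\gb}
-\frac{L_e}{u+x_\eb}\right)\dd u.\label{ye}
\end{gather}
Here $I_l$ is the 2-loop vacuum integral of a face and $B_e=B_\eb$ is the 3-loop vacuum banana of a quadrilateral.
Let $H=\langle1/\Pi\rangle_2$. Then
\begin{align}
2\,\dd F&=H\,\dd W-\sum_eG_e\,m_e\,\dd\left(\frac{W_\eb}{m_e}\right)+\sum_eY_e\,\dd\log m_\eb
-\sum_{\{e,\eb\}}B_e\,\beta_e-\Phi,\label{df}\\
WH&=4\zeta_3+\frac12\sum_eW_\eb\,G_e-\frac16\sum_eY_e,\label{wh}
\end{align}
with one-forms
\begin{equation}
\beta_e=m_em_\eb\,\dd\left(\frac{c_e}{m_em_\eb}\right),\qquad
\Phi=\sum_i\sum_{j\ne i}I_i\log(x_{ij})\,m_{jk}m_{jl}\,\dd z_{ij}.\label{phi}
\end{equation}
These formul{\ae} involve no division by $W$ or by a K\"all\'en function. Hence they apply directly to perfect tadpoles.

\subsection{Derivation}

In the variables $s_e$, the measure of $\langle\cdots\rangle_d$ is a $d$-independent multiple of~\cite{Ba}
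\begin{equation}
\frac{(W(s)/4)^{(d-4)/2}\prod_e\dd s_e}{\Gamma(\frac d2)\Gamma(\frac{d-1}2)\Gamma(\frac{d-2}2)}
\end{equation}
on the cone of positive Gram matrices. Comparison of $d$ with $d-2$, and an integration by parts, give
\begin{equation}
\begin{split}
\langle W(s)\,h\rangle_{d-2}&=\tfrac12(d-2)(d-3)(d-4)\langle h\rangle_d,\\
\langle W_e(s)\,h\rangle_{d-2}&=-(d-2)(d-3)\langle\partial h/\partial s_e\rangle_d.
\end{split}
\end{equation}
These hold for $h=\exp(-\sum\alpha_es_e)$ at large $d$ and therefore, by Schwinger parametrization and
continuation, in dimensional regularization. Set $d=4-2\epsilon$ and take $h=1/\Pi$ or $h=D_e/\Pi$,
noting that the latter is independent of $s_e$. With brackets now in $2-2\epsilon$ dimensions,
\begin{equation}
\sum_e\left\langle\frac{W_e(s)}{\Pi}\right\rangle\dd x_e=2\,\dd F+O(\epsilon),\quad
\left\langle\frac{D_eW_e(s)}{\Pi}\right\rangle=0,\quad
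\left\langle\frac{W(s)}{\Pi}\right\rangle=-4\zeta_3+O(\epsilon).\label{three}
\end{equation}
The Taylor expansion of the cubic $W(s)=W(D-x)$ is
\begin{align}
W(s)=-W&+\sum_eW_eD_e+\sum_ex_\eb D_e^2+\sum_{\{e,\eb\}}c_eD_eD_\eb\nonumber\\
&-\sum_i\sum_{j\ne i}m_{jk}m_{jl}z_{ij}D_{ik}D_{il}+W(D).\label{tay}
\end{align}

The key step is to vary the masses in~(\ref{tay}) with the six products $m_\eb D_e$ held fixed.
The left side changes by $-\sum_eW_e(s)(\dd x_e+D_e\,\dd\log m_\eb)$. Divided by $\Pi$ and integrated,
this gives $-2\,\dd F$, by~(\ref{three}). On the right, the terms $x_\eb D_e^2$ do not change.
The others give the five terms of~(\ref{df}), with
\begin{equation}
\left\langle\frac{D_\eb}{\Pi}\right\rangle\to G_e,\quad
\left\langle\frac{D_eD_\eb}{\Pi}\right\rangle\to B_e,\quad
\left\langle\frac{D_{ik}D_{il}}{\Pi}\right\rangle=A_{ij}(I_i+O(\epsilon)),\quad
\left\langle\frac{D_eW_e(D)}{\Pi}\right\rangle\to Y_e.\label{lims}
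\end{equation}
Here $A_e=\Gamma(\epsilon)x_e^{-\epsilon}$ is the one-loop tadpole. Its pole cancels in the sum over $j$,
by~(\ref{ang}), leaving the logarithms in $\Phi$.

Only the last limit in~(\ref{lims}) needs proof. Its numerator is
\begin{equation}
D_eW_e(D)=D_eD_\eb\,(\tilde s-s_e+M_e-2x_e-x_\eb)+D_e(D_f-D_\gb)(D_\fb-D_g),\label{num}
\end{equation}
where $\tilde s=s_f+s_g+s_\fb+s_\gb-s_e-s_\eb=(q_i+q_j-q_k-q_l)^2$. In the banana, $\tilde s$ is the squared total
momentum of $f$ and $\fb$, while $s_e$ is that of $f$ and $g$. The last term of~(\ref{num}) contributes
\begin{equation}
-L_e(\epsilon)A_\eb=-\int_0^\infty\frac{u^{-\epsilon}\,\dd u}{\Gamma(1-\epsilon)}\,\frac{L_e(\epsilon)}{u+x_\eb},
\qquad L_e(\epsilon)=(A_f-A_\gb)(A_g-A_\fb)\to L_e.
\end{equation}
Thus we arrive at~(\ref{ye}), with bubbles in $2-2\epsilon$ dimensions and measure $u^{-\epsilon}\dd u/\Gamma(1-\epsilon)$.
At large $u$, uniformly for small $\epsilon$,
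$u\,b_{f,g}=A_f+A_g+\kappa(\epsilon)u^{-\epsilon}+O(u^{-1/2})$, where the massless term $\kappa$ is the same
for all bubbles. Hence $u\,b_{f,\fb}b_{g,\gb}-u\,b_{f,g}b_{\fb,\gb}=L_e(\epsilon)/u+O(u^{-5/4})$
and the limit may be taken under the integral. This proves~(\ref{df}).

Euler's theorem, applied to the homogeneous parts of~(\ref{tay}), gives
\begin{equation}
W(s)-\frac12\sum_eD_eW_e(s)=-W+\frac12\sum_eW_eD_e-\frac16\sum_eD_eW_e(D).
\end{equation}
Divided by $\Pi$ and integrated, this proves~(\ref{wh}).

\subsection{Elimination of the 6-propagator integral}

Where $W\ne0$, equations~(\ref{df},\ref{wh}) combine to give
\begin{gather}
2\,\dd F=4\zeta_3\,\dd\log|W|+\sum_eY_e\,\dd\log\frac{m_\eb}{|W|^{1/6}}+\sum_eG_e\gamma_e
-\sum_{\{e,\eb\}}B_e\beta_e-\Phi,\label{dfw}\\
\gamma_e=\tfrac12W_\eb\,\dd\log|x_eW|-\dd W_\eb
=\tfrac12\Delta_k\Delta_l\,\dd\log\left(\frac{\Delta_k\Delta_l-W_\eb}{\Delta_k\Delta_l+W_\eb}\right),\label{gam}
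\end{gather}
where the second form of $\gamma_e$ follows from~(\ref{jac}). Under a common rescaling of masses, only the first term
of~(\ref{dfw}) contributes, and it gives the required $12\zeta_3\log(t)$.

The term $\Phi$ always consists of polylogarithms of weight 3 times logarithmic forms, since
\begin{equation}
\begin{split}
m_{jk}m_{jl}\,\dd z_{ij}&=\Delta_i\,\dd\log\left(z_{ij}+\frac{\Delta_i}{m_{jk}m_{jl}}\right),\\
\Delta_lI_l&=2\int_{\max(x_f,x_g)}^\infty\log\left(\frac{y}{m_fm_g}\right)\dd\log\left(\frac{y-y_+}{y-y_-}\right),
\end{split}\label{face}
\end{equation}
with $y_\pm=(x_f+x_g-x_e\pm\Delta_l)/2$. Everything elliptic in $\dd F$ therefore comes from products of two bubbles,
whose four masses are the sides of one of the three quadrilaterals.

\section{Folding limits}

Suppose that a quadrilateral folds, with signed masses $\mu=\pm m$ satisfying $\mu_f+\mu_g+\mu_\fb+\mu_\gb=0$. Let
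\begin{gather}
\delta=\mu_f+\mu_g,\quad\bar\delta=\mu_g+\mu_\fb,\quad\tilde\delta=\mu_f+\mu_\fb,\qquad
\xi=x_e-\delta^2,\quad\bar\xi=x_\eb-\bar\delta^2,\\
N=-\mu_f\mu_g,\quad N'=-\mu_\fb\mu_\gb,\qquad R^2=NN'=\mu_f\mu_g\mu_\fb\mu_\gb.
\end{gather}
Then $M_e=\delta^2+\bar\delta^2+\tilde\delta^2$. The root $R$ may be real or imaginary.

\subsection{Rational parametrization}

Let $y$ and $y'$ be the variables~(\ref{bub}) of $b_{f,g}$ and $b_{\fb,\gb}$. Folding means that
$(y-N)/\sqrt{y}$ and $(y'-N')/\sqrt{y'}$ are both equal to $\sqrt{u+\delta^2}$. With $w=\sqrt{yy'}$, it follows that
\begin{equation}
y=\frac{w(w+N)}{w+N'},\quad y'=\frac{w(w+N')}{w+N},\quad
u+\delta^2=\frac{(w^2-R^2)^2}{w(w+N)(w+N')}.\label{par}
\end{equation}
This substitution is in the spirit of the Euler transformations announced in~\cite{B25}. It gives
\begin{equation}
b_{f,g}b_{\fb,\gb}\,\dd u=\frac{4{\cal L}\,\dd w}{w^2-R^2},\qquad
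{\cal L}=\log|a|\log|a'|,\quad a=\frac{y}{N},\quad a'=\frac{y'}{N'},\label{meas}
\end{equation}
with $w$ running from $w_0=\max(m_f,m_g)\max(m_\fb,m_\gb)$ to infinity. Hence
\begin{equation}RB_e=2\int_{w_0}^\infty{\cal L}\,\dd\log\left(\frac{w-R}{w+R}\right).\label{rb}\end{equation}

For $\xi\ne0$, the factor $1/(u+x_e)-1/\xi$ vanishes at $w=\pm R$. Multiplying~(\ref{meas}) by it leaves only
four poles, at which $u=-x_e$. There $y-N^2/y=\sigma\Delta_l$ and $y'-N'^2/y'=\sigma'\Delta_k$, with
signs $\sigma$ and $\sigma'$, and $w=(y-N)(y'-N')/(u+\delta^2)$. Reading the residues from~(\ref{bub}), we obtain
\begin{gather}
{\cal G}_e\equiv\Delta_k\Delta_l\left(G_e-\frac{B_e}{\xi}\right)
=4\int_{w_0}^\infty{\cal L}\,\dd\log\frac{(w-w_{++})(w-w_{--})}{(w-w_{+-})(w-w_{-+})},\label{cg}\\
w_{\sigma\sigma'}=-\frac{(\xi-\sigma\Delta_l)(\xi-\sigma'\Delta_k)}{4\xi}.
\end{gather}
Both~(\ref{rb}) and~(\ref{cg}) are polylogarithms of weight 3. The letters of the second do not contain $R$.

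\subsection{Trilogarithmic contribution}

For real $q$ with $0<|q|\le1$, let
\begin{equation}
K(q)=2\zeta_3-2\Li_3(q)+2\log|q|\,\Li_2(q)+\log^2|q|\log(1-q)-\tfrac16\log^3|q|
\end{equation}
and extend this by $K(1/q)=K(q)$. Then $K(1)=0$, $K(-1)=\frac72\zeta_3$ and
$\dd K=\log^2|q|\,\dd\rho(q)$, with $\rho(q)=\log|1-q|-\frac12\log|q|$. For a pairing of the four sides, define
\begin{equation}
J_{f,g}=K\left(-\frac{\mu_f}{\mu_g}\right)+K\left(-\frac{\mu_\fb}{\mu_\gb}\right)
+K\left(\frac{\mu_f\mu_g}{\mu_\fb\mu_\gb}\right),
\end{equation}
with $J_{f,\fb}$ obtained by $g\leftrightarrow\fb$. Then
\begin{equation}
Y_e={\cal Y}_e-(2\xi+\bar\xi)B_e,\qquad
{\cal Y}_e=4J_{f,\fb}-4J_{f,g}+L_e\log\frac{x_\eb}{|R|}.\label{cy}
\end{equation}

To prove this, let $\theta=\dd\log(u+\delta^2)$ and $\chi=\dd\log((w+N)(w+N')/w)$, at fixed masses.
From~(\ref{par}), $\dd\rho(a)=\dd\rho(a')=\theta/2$, $\dd\rho(aa')=(\theta+\chi)/2$ and
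$\dd\rho(a/a')=(\theta-\chi)/2$, the last being unnecessary when $a=a'$. Hence
\begin{equation}
(u+\delta^2)\,b_{f,g}b_{\fb,\gb}\,\dd u=4{\cal L}\chi=\dd\big(2K(aa')+2K(a/a')-4K(a)-4K(a')\big).
\end{equation}
At $u=0$, we have $a=(-\mu_f/\mu_g)^{\pm1}$ and $a'=(-\mu_\fb/\mu_\gb)^{\pm1}$. At large $u$, we have
$a\sim u/N$ and $a'\sim u/N'$, while $K(q)=\frac16\log^3|q|+2\zeta_3+o(1)$ at large $|q|$. Thus
\begin{equation}
\int_0^\Lambda(u+\delta^2)\,b_{f,g}b_{\fb,\gb}\,\dd u
=4J_{f,g}-\log^2\left|\frac{N}{N'}\right|\log\frac{\Lambda}{|R|}+C+o(1),
\end{equation}
where $C$ is the same for all three pairings. Subtract this from the corresponding result for $b_{f,\fb}b_{g,\gb}$.
The logarithms combine to give $L_e\log(\Lambda/|R|)$, from which~(\ref{ye}) subtracts $L_e\log(\Lambda/x_\eb)$.
The coefficient of $B_e$ is $M_e-2x_e-x_\eb-\tilde\delta^2+\delta^2=-2\xi-\bar\xi$, as claimed.

\subsection{Cancellation of the banana}

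Substitute~(\ref{cg},\ref{cy}), for both $e$ and $\eb$, into~(\ref{dfw}).
{\em Along any family in which the quadrilateral folds, with $\xi\bar\xi W\ne0$, the banana $B_e$ cancels.}

Its coefficient is
\begin{equation}
\omega=\frac{\gamma_e}{\xi}+\frac{\gamma_\eb}{\bar\xi}-(2\xi+\bar\xi)\,\dd\log\frac{m_\eb}{|W|^{1/6}}
-(2\bar\xi+\xi)\,\dd\log\frac{m_e}{|W|^{1/6}}-\beta_e.
\end{equation}
At $\xi=\bar\xi=0$ the four vertices are collinear, so the Gram matrix has rank 1 and $W$ vanishes with its first
derivatives. Expanding about that point, with $c_0=\delta^2+\bar\delta^2-\tilde\delta^2$, we find
\begin{equation}
\begin{gathered}
W=-x_e\bar\xi^2-x_\eb\xi^2-c_0\xi\bar\xi,\qquad c_e=2\xi+2\bar\xi+c_0,\\
W_e=-2x_\eb\xi-\bar\xi(\bar\xi+c_0),\qquad W_\eb=-2x_e\bar\xi-\xi(\xi+c_0).
\end{gathered}\label{node}
\end{equation}
The coefficients of $\dd\log|W|$ and $\dd\log m_e$ in $\omega$ collapse to $W/(\xi\bar\xi)$ and $-2x_e\bar\xi/\xi$.
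With the like result for $\dd\log m_\eb$, this leaves
\begin{equation}
\omega=\frac{\dd W}{\xi\bar\xi}-\frac{\dd W_\eb}{\xi}-\frac{\dd W_e}{\bar\xi}-\dd c_e
-\frac{\bar\xi}{\xi}\,\dd x_e-\frac{\xi}{\bar\xi}\,\dd x_\eb.
\end{equation}
Take $c_0,\delta^2,\bar\delta^2,\xi,\bar\xi$ as independent variables. The coefficient of $\dd c_0$ is $-1+1+1-1=0$.
That of $\dd\delta^2$ is $(-1+2-1)\bar\xi/\xi=0$. That of $\dd\xi$ is
\begin{equation}
-\frac{2x_\eb}{\bar\xi}-\frac{\bar\xi+c_0}{\xi}+\frac{2\bar\xi+2\xi+c_0}{\xi}+\frac{2x_\eb}{\bar\xi}-2-\frac{\bar\xi}{\xi}=0.
\end{equation}
The remaining two vanish by symmetry, so $\omega=0$.

If all three quadrilaterals fold, each with $\xi\bar\xi W\ne0$, we are left with
\begin{equation}
2\,\dd F=4\zeta_3\,\dd\log|W|+\sum_e{\cal Y}_e\,\dd\log\frac{m_\eb}{|W|^{1/6}}
+\frac12\sum_e{\cal G}_e\,\dd\log\left(\frac{\Delta_k\Delta_l-W_\eb}{\Delta_k\Delta_l+W_\eb}\right)-\Phi.\label{pure}
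\end{equation}
Every term is a polylogarithm of weight 3 times a logarithmic form. The only square roots are those of
K\"all\'en, and {\em no term contains more than two of them}.

\section{Folding tadpoles and number theory}

\subsection{Three families}

{\em With 6 positive masses, all three quadrilaterals fold if and only if there are real numbers $r_i$ for which
one of the following holds:}
\begin{align}
{\rm(I)}\quad&m_{ij}=|r_i+r_j|,\nonumber\\
{\rm(II)}\quad&m_{ij}=|r_i-r_j|,\label{fam}\\
{\rm(III)}\quad&m_{0j}=|r_k-r_l|,\quad m_{kl}=|r_k+r_l|,\quad\mbox{for }\{j,k,l\}=\{1,2,3\}.\nonumber
\end{align}
Family~(I) has 4 parameters and the others have 3, counting the scale.

Sufficiency is shown by the following choices of sign, with $e=0j$ in the last row.
\begin{equation}
\begin{array}{c|c|c|c}
&(\mu_f,\;\mu_g,\;\mu_\fb,\;\mu_\gb)&\xi&\bar\xi\\\hline
{\rm(I)}&(r_i+r_k,\;-r_k-r_j,\;r_j+r_l,\;-r_l-r_i)&4r_ir_j&4r_kr_l\\
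{\rm(II)}&(r_i-r_k,\;r_k-r_j,\;r_j-r_l,\;r_l-r_i)&0&0\\
{\rm(III)}&(r_j-r_l,\;-r_j-r_k,\;r_j+r_l,\;r_k-r_j)&-4r_kr_l&4r_kr_l
\end{array}\label{tab}
\end{equation}

For necessity, form the two-element sets $S_j=\{m_{0j}+m_{kl},\,|m_{0j}-m_{kl}|\}$.
The quadrilateral made of two pairs of opposite edges folds precisely when their sets meet. If three two-element sets meet
in pairs, they have a common element or else are the three two-element subsets of a three-element set.

In the first case, write $S_j=\{2h,2|h_j|\}$ and choose the sign of $h_j$ so that $m_{0j}=|h+h_j|$ and $m_{kl}=|h-h_j|$.
This is~(I), with $2r_0=h+h_1+h_2+h_3$ and $2r_j=h+h_j-h_k-h_l$.

In the second case, write $S_j=\{2|r_k|,2|r_l|\}$. Then $m_{0j}$ and $m_{kl}$ are $|r_k\pm r_l|$, in some order.
Changing the sign of one $r_j$ reverses two of the three orders, so we may make all three agree.
The outcome is either~(III) or else~(II), with $r_0=r_1+r_2+r_3$.
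In every case, algebraic masses give algebraic $r_i$.

The three totally massive examples of~\cite{B22} all lie in family~(I), with
\begin{equation}
(r_0,r_1,r_2,r_3)=(\tfrac12,\tfrac12,\tfrac12,\tfrac12),\quad(0,\tfrac12,\tfrac12,\tfrac12),\quad(0,\tfrac12,\tfrac12,-1).
\end{equation}

In family~(II) the vertices are collinear. Thus $W$ and all $W_e$ vanish, each $z_{ij}$ is locally constant, and
$c_e^2-4x_ex_\eb=16R^2$. In place of~(\ref{pure}), equations~(\ref{df},\ref{cy}) give
\begin{equation}
\dd F=\frac12\sum_e{\cal Y}_e\,\dd\log m_\eb-\sum_{\{e,\eb\}}RB_e\,\dd\log\left(\frac{c_e+4R}{c_e-4R}\right),\label{col}
\end{equation}
where each quadrilateral has its own $R$. Here the bananas survive.

\subsection{Reduction to tetralogarithms}

Iterated integrals of logarithmic forms with algebraic arguments need not be polylogarithms, as Francis Brown and
Claude Duhr have stressed~\cite{BD}. To prove the main result, we need paths on which
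each term of~(\ref{pure}) or~(\ref{col}) can be rationalized.

Let ${\cal P}_n$ be the $\mathbb{Q}$-span of products, of total weight $n$, of regularized iterated integrals of forms
$\dd z/(z-\alpha)$, with algebraic letters $\alpha$ and with end points that are algebraic or infinite.
These are the values of multiple polylogarithms at algebraic arguments, on any branch. The claim is that $F\in{\cal P}_4$.

I use a standard fact~\cite{Go,Pa}. If the letters and end points of an iterated integral of weight $n$ are rational functions
of $z$, with algebraic coefficients, then it is locally a sum of iterated integrals in $z$, of weights $n-p$, with constant
algebraic letters and coefficients in ${\cal P}_p$. Take $n=3$, multiply by the logarithmic
differential of such a rational function, and integrate between algebraic or infinite points, with cutoffs $\eta$ at the ends.
The result is a polynomial in $\log\eta$, up to terms that vanish with $\eta$, and its constant term lies in ${\cal P}_4$.
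This remains true if $\eta$ is replaced by an algebraic multiple of a positive rational power of $\eta$.

In each family, let $t=r_3$ vary, with the other $r_i$ fixed.
\begin{enumerate}
\item In family~(I), at most one $r_i$ vanishes, so we may label the vertices to have $r_0r_1r_2\ne0$.
By~(\ref{tab}), no $\xi$ or $\bar\xi$ vanishes identically. Nor does $W$, which by~(\ref{node}) is $-16(r_0r_1r_2)^2$ at $t=0$.
Thus~(\ref{pure}) applies. By Heron's formula,
\begin{equation}\Delta_l^2=-16\,r_ir_jr_k(r_i+r_j+r_k).\end{equation}
So $\Delta_3$ is constant, and terms containing it are absent if it vanishes. For $l\ne3$, the quantity $(\Delta_l/t)^2$ is
{\em linear} in $1/t$. Any two square roots of linear functions are rational functions on a conic or a line.
Hence each term of~(\ref{pure}) has a rational parametrization, with algebraic coefficients.
\item In family~(II), each $R^2$ is a constant multiple of $(t-r_i)(t-r_j)$, for some $i,j\ne3$. Each term of~(\ref{col})
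contains at most one such root, so it too has a rational parametrization.
\item In family~(III), the tadpole at $t=0$ belongs to family~(II), with vertices at $0$, $r_2$, $-r_1$ and $r_2-r_1$.
By symmetry we may therefore assume that $r_1r_2\ne0$. Now $W=-64(r_1r_2t)^2$, so~(\ref{pure}) applies.
The four K\"all\'en functions have the form $\pm16\,r_1r_2t(t\pm r_1\pm r_2)$.
Again $(\Delta_l/t)^2$ is linear in $1/t$ and each term has a rational parametrization.
\end{enumerate}

Different terms use different parameters $z$, but all are integrated over the same real interval in $t$.
Divide this at the finitely many algebraic points where masses cross or vanish,
where $W$, $\xi$, $\bar\xi$ or a root vanishes, or where a letter or a logarithmic form degenerates.
On each piece, every term integrates to a polynomial in logarithms of the cutoffs, with constant term in ${\cal P}_4$.
Since $F$ is continuous, its increment is the sum of these constant terms.

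In families~(I) and~(II), scaling, continuity and~(\ref{v3}) give
\begin{equation}F-12\zeta_3\log(t)\to12\zeta_4\quad\mbox{as }t\to\infty.\end{equation}
Integrating from infinity, we conclude that $F\in{\cal P}_4$. In family~(III) we integrate from $t=0$, where
the result for family~(II) applies. This completes the proof.

\subsection{Perfect tadpoles}

Two degenerate triangles with a common edge bound a folding quadrilateral. So the main result covers all totally massive
perfect tadpoles. In the notation of~\cite{B22}, the perfect tadpoles are $\widehat F(x,y)$, which is family~(II) with
$r=(0,x,y,1)$, and $\widehat G(x)$, which is family~(I) with $r=(0,x,1-x,-1)$.
Those with a vanishing mass are end points of the paths used for family~(II), or else are given by~(\ref{v3},\ref{v4}).
Thus {\em every perfect tadpole with algebraic masses lies in ${\cal P}_4$.}

The second family has a compact evaluation. With $v(q)=\log((1+q)^2/|q|)$, let
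\begin{equation}
\Psi(q)=\int_0^q\left(K(t^2)-2\zeta_3-\tfrac43\,v(t)\log^2|t|\right)\dd v(t),\qquad q>-1,
\end{equation}
which is a combination of harmonic polylogarithms~\cite{RV} of weight 4. Then, for $0<x<1$,
\begin{equation}
\widehat G(x)=26\zeta_4+32U_{3,1}+4\zeta_3\log(x-x^2)+\Psi(-x)+\Psi(x-1)+\Psi\left(\frac{x}{1-x}\right).\label{gx}
\end{equation}

To prove this, use~(\ref{dfw}), with $W=-16(r_1r_2r_3)^2$. All $\Delta_i$ vanish, so $\gamma_e=0$ and $\Phi=0$.
For $e=0j$, the signed masses are $(r_k,r_l,-r_k,-r_l)$, with $\xi=0$ and $c_e=2x_e+\bar\xi$. Setting $q=r_k/r_l$, we have
\begin{equation}
\dd\log\frac{m_e}{|W|^{1/6}}=\dd\log\frac{m_\eb}{|W|^{1/6}}=\tfrac13\,\dd v(q),\qquad\beta_e=-\bar\xi\,\dd v(q).
\end{equation}
By~(\ref{cy}), $Y_e+Y_\eb$ contains $-3\bar\xi B_e$, so the banana cancels once more. What remains is
\begin{equation}
{\cal Y}_e+{\cal Y}_\eb=8\left(K(q^2)-K(q)-K(-q)-v(q)\log^2|q|\right).
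\end{equation}
Now $K(q)+K(-q)=\frac14K(q^2)+\frac72\zeta_3$, and the three values of $v$ sum to zero. Hence~(\ref{gx}) holds up to a constant.

To fix the constant, let $x\to0$. With $\ell=\log(s)$ and $\ell_\pm=\log(1\pm s)$, integration by parts gives
\begin{equation}
\Psi(x-1)+4\zeta_3\log(x)\to-\int_{s=0}^{1}\ell^2\left((2\ell_--\ell)\left(\tfrac{20}{3}\,\dd\ell_-+4\,\dd\ell_+\right)
-\tfrac{32}{3}\,\ell_-\,\dd\ell\right).
\end{equation}
Expansion in $s$ shows that $\ell^2\ell_-\dd\ell_-$, $\ell^2\ell_-\dd\ell_+$, $\ell^3\dd\ell_-$, $\ell^3\dd\ell_+$ and $\ell^2\ell_-\dd\ell$
integrate to $\frac12\zeta_4$, $2U_{3,1}$, $6\zeta_4$, $-\frac{21}{4}\zeta_4$ and $-2\zeta_4$.
The limit is therefore $-9\zeta_4-16U_{3,1}$, and~(\ref{v4}) gives the constant in~(\ref{gx}).

\subsection{Alphabets and obstructions}

Equation~(\ref{gx}) has the alphabet $\{0,1,-1,2,\frac12\}$ in $x$. This proves the suggestion of a rational alphabet for
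$\widehat G(x)$, at every rational $x\in(0,1)$. The other perfect family behaves differently.
{\em The function $\widehat F(x,y)$ is not a polynomial, with constant coefficients, in multiple polylogarithms
whose arguments are rational functions of $x$ and $y$.}

To see this, restrict to a generic line $t=r_3$ in family~(II). The ratios $(t-r_1)/(t-r_0)$ and $(t-r_2)/(t-r_0)$
are linear in $1/(t-r_0)$. Their square roots define a conic, which covers the $t$-line with group $(\mathbb{Z}/2)^2$.
On it the three roots $R$ are rational and transform by the three non-trivial characters.
So do the three forms $\dd\log((c_e+4R)/(c_e-4R))$ in~(\ref{col}), which are non-zero because $R^2/(x_ex_\eb)$ is not constant.
Iterated integrals of distinct words, in a rational parameter of the conic, are linearly independent over
rational functions~\cite{Pa}. Hence the polylogarithmic coefficients of $\dd F$, in a basis of logarithmic forms, are unique.
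With arguments rational in $x$ and $y$, only invariant forms could occur. Yet the three forms above
have coefficients $-RB_e$, and $B_e>0$ by~(\ref{ibg}). This is a contradiction.

For $\widehat F(x,y)$, the three values of $R^2$ are
\begin{equation}xy(1-x)(1-y),\qquad x(1-y)(x-y),\qquad y(1-x)(y-x).\end{equation}
They are squares of rational numbers at each point considered in~\cite{B22}, namely $(1,0)$, $(1,1)$, $(\frac12,\frac12)$
and $(1,\frac12)$. That is why those examples gave no sign of the roots.

Finally, some restriction on the masses is needed for a polylogarithmic identity of functions.
This is implicit in~\cite{B22}, where it is shown that
\begin{equation}
F=\int\dd s\,\sigma'(s)\left(\Li_2(1-m_6^2/s)+\tfrac12\log^2(s)\right),
\end{equation}
with $\sigma'$ independent of $m_6$. Differentiate with respect to $m_6^2$, take the monodromy around $m_6^2=0$,
and then take the jump across the real axis. The result is a constant multiple of $\sigma'(m_6^2)$.
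These operations preserve the class of polynomials in polylogarithms with algebraic functions as arguments and coefficients.
For $(m_1,\ldots,m_5)=(0,1,1,1,0)$ and $s>9$, Section~3 of~\cite{B22} gives $\sigma'$ as logarithmic terms plus a
non-zero algebraic multiple of a complete elliptic integral of the first kind, with varying modulus.
That integral is not in the class, since no subgroup of finite index in its monodromy group is unipotent.

\section{Comments and summary}

A dispersive treatment meets elliptic curves that vary with the integration variable, however special the positive
masses may be. The differential~(\ref{df}) meets only the curves of three quadrilaterals, at the actual masses.
When these fold, the obstruction is gone. This explains why a tadpole can be polylogarithmic
although each of its kites is elliptic.

Three limitations should be noted.
\begin{enumerate}
\item Folding is proved to be sufficient, not necessary. The negative results of Subsection~4.4 concern functions.
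They do not exclude accidents at individual rational masses, which would be a question of transcendence.
\item The alphabets of Subsection~4.2 are algebraic, but the paths may introduce roots that cancel in the sum.
I have not found the smallest number field, nor a reduction to classical polylogarithms.
\item Tadpoles with a massless edge are covered only when they lie on those paths or are given by~(\ref{v3},\ref{v4}).
The binary tadpole with 5 unit masses~\cite{B99} is not of this kind.
\end{enumerate}

\subsection{Summary}

The differential of any totally massive tetrahedral tadpole is given by~(\ref{df},\ref{wh}).
For $W\ne0$, its coefficients are single integrals of at most two logarithms, with algebraic kernels.

All three quadrilaterals fold in precisely the families~(\ref{fam}). There, algebraic masses give
tetralogarithms with algebraic arguments. The three totally massive examples of~\cite{B22} are points in a family with 4 parameters.

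Every perfect tadpole with algebraic masses is polylogarithmic. The family $\widehat G(x)$ has the evaluation~(\ref{gx}), with a
rational alphabet. The family $\widehat F(x,y)$ has the differential~(\ref{col}), whose square roots cannot be removed.

\end{document}
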